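\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\Tr{\mathrm{Tr}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}
\def\chao{\mathrm{chao}}
\def\near{\mathrm{near}}
\def\tSG{\widetilde{SG}}

\begin{document}

\centerline{\LARGE Short proofs of quasi-arithmetic-geometric}
\medskip
\centerline{\LARGE mean inequalities for matrices}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $0<\alpha<1$ and $q>0$ let $\cA_{\alpha,q}(A,B):=((1-\alpha)A^q+\alpha B^q)^{1/q}$. Hiai determined
when $\cA_{\alpha,q}$ dominates, in the Loewner order, the means $\cA_{\alpha,p}(A,B)$,
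$(A^p\#_\alpha B^p)^{1/p}$ and the Log-Euclidean mean. We deduce these theorems from one elementary
commutator inequality for $2\times2$ matrices, with no expansion of matrix functions. The argument also
answers his question on the quasi-harmonic mean. We then give short proofs of his theorems on
weaker orderings, improving one of them.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} 15A45, 47A64

\medskip\noindent
{\it Keywords and phrases:} matrix power mean, weighted geometric mean, Log-Euclidean mean, spectral
geometric mean, R\'enyi mean, Loewner order, commutator, rank one projection
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The weighted harmonic, geometric and arithmetic means of Kubo and Ando \cite{KA} satisfy
\begin{align}\label{F-1.1}
A\,!_\alpha B\le A\#_\alpha B\le A\triangledown_\alpha B,\qquad A,B\ge0.
\end{align}
Inserting $A^p,B^p$ in these means and taking the $p$th root produces the quasi means $\cH_{\alpha,p}$,
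$G_{\alpha,p}$ and $\cA_{\alpha,p}$. Since $t^r$ is not operator monotone for $r>1$, one has to ask for which
exponents the order relations survive. Audenaert and Hiai \cite{AuHi} settled this for the power means with
$\alpha=1/2$. Hiai \cite{Hi} treated all weights and compared $\cA_{\alpha,q}$ with several means of
geometric type. His central results, Theorems 4.1, 4.5 and 4.16 of \cite{Hi}, are the following.
\begin{itemize}
\item $\cA_{\alpha,p}\le\cA_{\alpha,q}$ holds exactly when $p=q$, or $1\le p<q$, or $1/2\le p<1\le q$.
\item The Log-Euclidean mean $LE_\alpha$ is not dominated by any $\cA_{\alpha,q}$.
\item $G_{\alpha,p}\le\cA_{\alpha,q}$ holds exactly when $1\le p\le q$.
\end{itemize}
In each case $2\times2$ positive definite matrices already force the restriction.

The difficulty lies in necessity. The proofs in \cite{AuHi,Hi}, which are the only ones we know, expand the
entries of both means to second order in a rotation angle, mostly by the Daleckii--Krein formulas, and then
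analyze the determinant of the difference. The first result alone takes two such calculations, one for
$p\ge1/2$ and one for $q\ge1$.

Our aim is to remove these calculations. If $0\le X\le Y$ and $Y$ is nearly singular, then a top eigenvector
of $X$ is nearly orthogonal to a bottom eigenvector of $Y$. In dimension two this makes the commutator of
any powers of $X$ and $Y$ small (Lemma \ref{L-3.1}). For the right powers the commutator is known exactly,
so the matrix $\cA_{\alpha,q}(A,B)$ never has to be computed.

Several ingredients are borrowed. The sufficiency arguments are the known ones from \cite{AuHi,Hi}. A
pair of rank one matrices is used, with entrywise expansions, in \cite[Sec.~3.3]{AuHi} and
\cite[Lemma 4.2]{Hi}. The pair $(D,Q)$ below and the value of $G_{\alpha,p}$ on it occur in the proof of
\cite[Theorem 4.16]{Hi}. Rank one tests for the spectral geometric mean appear in \cite{BDLM,ANN}, in
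connection with characterizations of traces. The criterion for a positive matrix to dominate a rank one
matrix is classical; see \cite{BG}.

Section \ref{Sec-2} fixes notation and Section \ref{Sec-3} contains two lemmas. In the main Section
\ref{Sec-4} we prove the three results above. We also show that $\cH_{\alpha,p}\le\cA_{\alpha,q}$ requires
$p,q\ge1$, which was asked in \cite[Sec.~5(4)]{Hi}. Section \ref{Sec-5} proves the other eleven theorems of
\cite[Sec.~4]{Hi}, which concern weaker orderings, and Section \ref{Sec-6} consists of remarks. No result of
\cite{AuHi,Hi} is assumed.

\section{Preliminaries}\label{Sec-2}

Throughout, $0<\alpha<1$ and $p,q>0$. The symbols $\bM_n^+$ and $\bM_n^{++}$ stand for the positive
semidefinite and the positive definite $n\times n$ matrices. The phrase ``for all $A,B\ge0$'' refers to all
sizes. We write $\|\cdot\|$ for the operator norm, $[S,T]:=ST-TS$, and
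$\lambda_1(X)\ge\lambda_2(X)\ge\cdots$ for the eigenvalues of a Hermitian $X$.

\subsection{The means}

Put $A\triangledown_\alpha B:=(1-\alpha)A+\alpha B$. For $A>0$ and $B\ge0$, the means $\#_\alpha$ and
$!_\alpha$ are given by
\[
A\sigma_fB:=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2}
\]
with $f(t)=t^\alpha$ and $f(t)=t/((1-\alpha)t+\alpha)$, respectively. They extend to all $A,B\ge0$ and are
continuous along decreasing sequences \cite{KA}. Write $\#:=\#_{1/2}$. The means of \cite{Hi} are
\begin{gather*}
\cA_{\alpha,p}(A,B):=(A^p\triangledown_\alpha B^p)^{1/p},\qquad
\cH_{\alpha,p}(A,B):=(A^p\,!_\alpha B^p)^{1/p},\\
G_{\alpha,p}(A,B):=(A^p\#_\alpha B^p)^{1/p},\qquad
R_{\alpha,p}(A,B):=\bigl(A^{(1-\alpha)p/2}B^{\alpha p}A^{(1-\alpha)p/2}\bigr)^{1/p}
\end{gather*}
for $A,B\ge0$, and the following three, which we need only for $A,B>0$:
\begin{align*}
LE_\alpha(A,B)&:=\exp((1-\alpha)\log A+\alpha\log B),\\
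SG_{\alpha,p}(A,B)&:=\bigl\{(A^{-p}\#B^p)^\alpha A^p(A^{-p}\#B^p)^\alpha\bigr\}^{1/p},\\
\tSG_{\alpha,p}(A,B)&:=\bigl\{(A^{-p}\#_\alpha B^p)^{1/2}A^{2(1-\alpha)p}(A^{-p}\#_\alpha B^p)^{1/2}\bigr\}^{1/p}.
\end{align*}
Clearly $\cA_{\alpha,p}$ and $R_{\alpha,p}$ are continuous on $\bM_n^+\times\bM_n^+$. For $A,B>0$ the
definitions give
\begin{align}\label{F-2.1}
\cH_{\alpha,p}(A,B)=\cA_{\alpha,p}(A^{-1},B^{-1})^{-1},\qquad
G_{\alpha,p}(A,B)=G_{\alpha,p}(A^{-1},B^{-1})^{-1}.
\end{align}
Recall that $Z=A^{-1}\#B=B\#A^{-1}$ is the unique positive definite solution of $ZAZ=B$. Hence
$B^{-1}\#A=Z^{-1}$ and $Z^{\alpha-1}BZ^{\alpha-1}=Z^\alpha AZ^\alpha$, which yields the known symmetry
\begin{align}\label{F-2.2}
SG_{\alpha,p}(A,B)=SG_{1-\alpha,p}(B,A).
\end{align}

\subsection{The orderings}

Besides the Loewner order $X\le Y$, Section \ref{Sec-5} involves, for $X,Y>0$, the \emph{chaotic order}
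$X\le_\chao Y$, meaning $\log X\le\log Y$, and the \emph{near order} $X\le_\near Y$, meaning
$X\#Y^{-1}\le I$. The eigenvalue order and weak majorization considered in \cite{Hi} enter only through
inequalities for $\lambda_1$ or $\lambda_2$.

We use these standard facts \cite[Chap.~V]{Bh}. The function $t^r$ is operator monotone and operator
concave for $0<r\le1$, and operator convex for $1\le r\le2$. The logarithm is operator monotone, so
$X\le Y$ implies $X\le_\chao Y$. Inversion reverses the Loewner order.

\section{Two lemmas on $2\times2$ matrices}\label{Sec-3}

\begin{lemma}\label{L-3.1}
Let $0\ne S\in\bM_2^+$ and $T\in\bM_2^{++}$ satisfy $S^{1/p}\le T^{1/q}\le I$. Then
\[
\|[S,T]\|^2\bigl(\lambda_2(T)^{-1/q}-1\bigr)\le\lambda_1(S)^{-1/p}-1.
\]
\end{lemma}

\begin{proof}
Choose unit vectors with $Su=\lambda_1(S)u$ and $Tv=\lambda_2(T)v$. Put $E:=|u\>\<u|$, $F:=|v\>\<v|$ and
$t:=|\<u,v\>|^2$. Up to multiples of $I$, the matrices $S$ and $-T$ are $E$ and $F$ multiplied by eigenvalue
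gaps, which lie in $[0,1]$. Hence
\[
\|[S,T]\|^2\le\|[E,F]\|^2=t(1-t)\le t.
\]
Conjugating $\lambda_1(S)^{1/p}E\le T^{1/q}$ by $T^{-1/(2q)}$ and taking norms, we get
\[
\lambda_1(S)^{-1/p}\ge\<u,T^{-1/q}u\>=(1-t)\lambda_1(T)^{-1/q}+t\lambda_2(T)^{-1/q}
\ge1+t\bigl(\lambda_2(T)^{-1/q}-1\bigr).\qedhere
\]
\end{proof}

For $s,x\in(0,1)$ and $\eps>0$ we set
\[
P:=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad D:=\begin{bmatrix}1&0\\0&x\end{bmatrix},\quad
\phi:=\begin{bmatrix}\sqrt{1-s}\\\sqrt s\end{bmatrix},\quad Q:=|\phi\>\<\phi|,\quad Q_\eps:=Q+\eps(I-Q).
\]
Thus $\|[P,Q]\|^2=s(1-s)$, and $QD^rQ=m_rQ$ with $m_r:=1+(x^r-1)s$ for every real $r$.

\begin{lemma}\label{L-3.2}
As $\eps\searrow0$ we have $\cM(D,Q_\eps)\to c(\cM)Q$, where
\begin{gather*}
c(G_{\alpha,p})=m_{-p}^{-(1-\alpha)/p},\qquad c(\cH_{\alpha,p})=((1-\alpha)m_{-p}+\alpha)^{-1/p},\qquad
c(LE_\alpha)=x^{(1-\alpha)s},\\
c(SG_{\alpha,p})=m_p^{(1-\alpha)/p},\qquad
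c(\tSG_{\alpha,p})=\bigl(m_p^{\alpha-1}m_{2(1-\alpha)p}\bigr)^{1/p}.
\end{gather*}
\end{lemma}

\begin{proof}
Except for $LE_\alpha$, the defining formulas are continuous in $B\ge0$, so we may put $B=Q$. For $C>0$
the matrix $C^{-1/2}QC^{-1/2}$ has rank one and trace $m:=\<\phi,C^{-1}\phi\>$. Hence, if $f(0)=0$, then
\begin{align}\label{F-3.1}
C\sigma_fQ=\frac{f(m)}{m}\,Q.
\end{align}
The four values follow by taking $C=D^{\pm p}$.

In a real orthonormal basis beginning with $\phi$, the logarithm of $LE_\alpha(D,Q_\eps)$ is
$\bigl[\begin{smallmatrix}a&k\\k&-N\end{smallmatrix}\bigr]$, where $a=(1-\alpha)s\log x$, $k$ does not depend
on $\eps$, and $N\to\infty$. The smaller eigenvalue is at most $-N$. For large $N$ the larger one,
$\lambda\ge a$, has the eigenvector $(1,k/(\lambda+N))$, and $\lambda=a+k^2/(\lambda+N)\to a$. So the
exponential tends to $e^aQ$.
\end{proof}

For the first three means, $\kappa(\cM):=\lim_{s\searrow0}(c(\cM)^{-1}-1)/s$ is read off at once:
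\begin{align}\label{F-3.2}
\kappa(G_{\alpha,p})=\kappa(\cH_{\alpha,p})=(1-\alpha)\frac{x^{-p}-1}{p},\qquad
\kappa(LE_\alpha)=(1-\alpha)\log\frac1x.
\end{align}

\section{Inequalities in the Loewner order}\label{Sec-4}

\subsection{$\cA_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}

\begin{theorem}[{\cite[Theorem 4.1]{Hi}}]\label{T-4.1}
These three statements are equivalent:
\begin{itemize}
\item[(i)] $\cA_{\alpha,p}(A,B)\le\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$;
\item[(ii)] the same inequality holds for all $A,B\in\bM_2^{++}$;
\item[(iii)] $p=q$, or $1\le p<q$, or $1/2\le p<1\le q$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\implies$(i).\enspace
If $1\le p\le q$, operator concavity gives
$A^p\triangledown_\alpha B^p\le(A^q\triangledown_\alpha B^q)^{p/q}$, and we take $p$th roots. If
$1/2\le p<1\le q$, operator convexity of $t^{1/p}$ gives $\cA_{\alpha,p}\le\cA_{\alpha,1}$, and
$\cA_{\alpha,1}\le\cA_{\alpha,q}$ by the first case.

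(i)$\implies$(ii) is immediate.

(ii)$\implies$(iii).\enspace
By continuity the inequality holds on $\bM_2^+$. The pair $(I,0)$ gives $p\le q$, so assume $p<q$. Take the
pair $(P,bQ)$ with $0<b<1$. Lemma \ref{L-3.1} applies to
\[
S:=(1-\alpha)P+\alpha b^pQ,\qquad T:=(1-\alpha)P+\alpha b^qQ.
\]
Here $[S,T]=\alpha(1-\alpha)(b^q-b^p)[P,Q]$, and the diagonal entries show that $\lambda_1(S)\ge1-\alpha$
and $\lambda_2(T)\le\alpha b^qs$. Therefore
\[
(b^p-b^q)^2s(1-s)\biggl(\frac1{b(\alpha s)^{1/q}}-1\biggr)
\le\frac{(1-\alpha)^{-1/p}-1}{\alpha^2(1-\alpha)^2},\qquad b,s\in(0,1).
\]
As $b\searrow0$ with $s$ fixed, the left side is asymptotic to a positive multiple of $b^{2p-1}$, so
$p\ge1/2$. As $s\searrow0$ with $b$ fixed, it is asymptotic to a positive multiple of $s^{1-1/q}$, so $q\ge1$.
\end{proof}

\subsection{$LE_\alpha$, $G_{\alpha,p}$ and $\cH_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$}

One more application of Lemma \ref{L-3.1} serves all three means.

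\begin{lemma}\label{L-4.2}
Let $\cM\in\{LE_\alpha,G_{\alpha,p},\cH_{\alpha,p}\}$. If $\cM\le\cA_{\alpha,q}$ on $\bM_2^{++}$, then
$\liminf_{x\searrow0}x\,\kappa(\cM)>0$.
\end{lemma}

\begin{proof}
Put $c:=c(\cM)$ and $T:=(1-\alpha)D^q+\alpha Q$. Lemma \ref{L-3.2} gives $cQ\le T^{1/q}\le I$. We have
$[T,Q]=(1-\alpha)(1-x^q)[P,Q]$ and $\lambda_2(T)\le(1-\alpha)x^q+\alpha s$. Hence Lemma \ref{L-3.1}, with
$S=cQ$ and first exponent $1$, yields
\[
c^2(1-\alpha)^2(1-x^q)^2s(1-s)\bigl\{((1-\alpha)x^q+\alpha s)^{-1/q}-1\bigr\}\le c^{-1}-1.
\]
Multiply by $x/s$ and let $s\searrow0$, so that $c\to1$. This gives
\[
(1-\alpha)^2(1-x^q)^2\bigl\{(1-\alpha)^{-1/q}-x\bigr\}\le x\,\kappa(\cM),
\]
and the left side has a positive limit as $x\searrow0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{Hi}}]\label{T-4.3}
Whatever $\alpha$ and $q$ are, $LE_\alpha(A,B)\le\cA_{\alpha,q}(A,B)$ fails for some $A,B\in\bM_2^{++}$.
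\end{theorem}

\begin{proof}
Use Lemma \ref{L-4.2}, \eqref{F-3.2} and $x\log(1/x)\to0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.16]{Hi}}]\label{T-4.4}
These three statements are equivalent:
\begin{itemize}
\item[(i)] $G_{\alpha,p}(A,B)\le\cA_{\alpha,q}(A,B)$ for all $A,B\ge0$;
\item[(ii)] the same inequality holds for all $A,B\in\bM_2^{++}$;
\item[(iii)] $1\le p\le q$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\implies$(i).\enspace
Take $p$th roots in
$A^p\#_\alpha B^p\le A^p\triangledown_\alpha B^p\le(A^q\triangledown_\alpha B^q)^{p/q}$.

(i)$\implies$(ii) is immediate.

(ii)$\implies$(iii).\enspace
By Lemma \ref{L-4.2} and \eqref{F-3.2}, $x^{1-p}$ does not tend to $0$ as $x\searrow0$, so $p\ge1$. Next, (ii)
gives $\lambda_2(G_{\alpha,p})\le\lambda_2(\cA_{\alpha,q})$ on $\bM_2^{++}$. By \eqref{F-2.1} this means
$\lambda_1(\cH_{\alpha,q})\le\lambda_1(G_{\alpha,p})$ on $\bM_2^{++}$. Hence
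$c(\cH_{\alpha,q})\le c(G_{\alpha,p})$, and so $\kappa(G_{\alpha,p})\le\kappa(\cH_{\alpha,q})$. In other words,
$(x^{-p}-1)/p\le(x^{-q}-1)/q$ for $0<x<1$, which forces $p\le q$.
\end{proof}

This completes the proof of the three main results. For $\alpha=1/2$ the next corollary is contained in
\cite{AuHi}; for general $\alpha$ its `only if' part is the question of \cite[Sec.~5(4)]{Hi}.

\begin{corollary}\label{C-4.5}
The inequality $\cH_{\alpha,p}(A,B)\le\cA_{\alpha,q}(A,B)$ holds for all $A,B\ge0$ (equivalently, for all
$A,B\in\bM_2^{++}$) if and only if $p,q\ge1$.
\end{corollary}

\begin{proof}
If it holds on $\bM_2^{++}$, then Lemma \ref{L-4.2} and \eqref{F-3.2} give $p\ge1$. By \eqref{F-2.1} we also
have $\cH_{\alpha,q}\le\cA_{\alpha,p}$ there, so $q\ge1$. Conversely, if $p,q\ge1$, then
$\cH_{\alpha,p}\le\cH_{\alpha,1}\le\cA_{\alpha,1}\le\cA_{\alpha,q}$ for $A,B>0$ by Theorem \ref{T-4.1},
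\eqref{F-2.1} and \eqref{F-1.1}. For $A,B\ge0$ apply this to $A+\eps I,B+\eps I$ and let $\eps\searrow0$.
\end{proof}

\section{Inequalities in weaker orderings}\label{Sec-5}

The proof of $p\le q$ in Theorem \ref{T-4.4} used only $\lambda_2(G_{\alpha,p})\le\lambda_2(\cA_{\alpha,q})$,
so it also proves \cite[Theorem 4.20]{Hi}. The ten remaining theorems concern $R_{\alpha,p}$, $SG_{\alpha,p}$
and $\tSG_{\alpha,p}$.

\subsection{$R_{\alpha,p}$, $SG_{\alpha,p}$ and $\tSG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$ at two projections}

\begin{theorem}\label{T-5.1}
Let $\cM$ be $R_{\alpha,p}$, $SG_{\alpha,p}$ or $\tSG_{\alpha,p}$, and let $\rho$ be $\alpha(1-\alpha)$,
$\max\{\alpha,1-\alpha\}$ or $1-\alpha$, respectively. In each item the hypothesis is imposed on all pairs in
$\bM_2^{++}$.
\begin{itemize}
\item[(1)] If $\lambda_1(\cM)\le\lambda_1(\cA_{\alpha,q})$, then $\rho p\le q$.
\item[(2)] If $\Tr\,\cM\le\Tr\,\cA_{\alpha,q}$, then $\min\{1,\rho p\}\le q$.
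\item[(3)] If $SG_{\alpha,p}\le_\near\cA_{\alpha,q}$, then $q/p\ge1+\max\{\alpha(q-1),(1-\alpha)(q-1)\}$.
\item[(4)] Neither $SG_{\alpha,p}\le_\chao\cA_{\alpha,q}$ nor $\tSG_{\alpha,p}\le_\chao\cA_{\alpha,q}$ can hold.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $s$ and put $T:=(1-\alpha)P+\alpha Q>0$ and $Y:=T^{1/q}$. Evaluate the means at a sequence of pairs
$(D,Q_\eps)$ along which $x\searrow0$ and $\eps\searrow0$ sufficiently fast. The values $Y_n$ of
$\cA_{\alpha,q}$ tend to $Y$. The values $X_n$ of $\cM$ tend to $cP$ for $R_{\alpha,p}$ by continuity, and to
$cQ$ for the other two means by Lemma \ref{L-3.2}. Here
\[
c=(1-s)^{\gamma/p},\qquad\gamma=1,\ 1-\alpha,\ \alpha\quad\mbox{for }
R_{\alpha,p},\ SG_{\alpha,p},\ \tSG_{\alpha,p},\ \mbox{respectively}.
\]
The eigenvalues of $T$ are $\mu\le1-\mu$, with $\mu(1-\mu)=\det T=\alpha(1-\alpha)s$. Let
$\tau:=|\<v,\phi\>|^2$, where $v$ is a unit eigenvector for $\mu$. Then
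$(1-\tau)(1-\mu)+\tau\mu=\<\phi,T\phi\>=1-(1-\alpha)s$. Consequently, as $s\searrow0$,
\[
\mu=\alpha(1-\alpha)s+o(s),\qquad\tau=(1-\alpha)^2s+o(s),\qquad c=1-\frac\gamma p\,s+o(s).
\]

(1)\enspace
In the limit $c\le(1-\mu)^{1/q}$, so $\gamma/p\ge\alpha(1-\alpha)/q$. This is the claim for $R_{\alpha,p}$ and
$\tSG_{\alpha,p}$. For $SG_{\alpha,p}$ it says $\alpha p\le q$, and \eqref{F-2.2} allows us to replace $\alpha$
by $1-\alpha$.

(2)\enspace
Now $c\le(1-\mu)^{1/q}+\mu^{1/q}$. If $q<1$, the last term is $o(s)$ and we conclude as in (1).

(3)\enspace
By \eqref{F-3.1}, $Y_n^{-1}\#X_n\to Y^{-1}\#(cQ)=(c/\<\phi,Y\phi\>)^{1/2}Q$. Hence
\[
c\le\<\phi,Y\phi\>=(1-\tau)(1-\mu)^{1/q}+\tau\mu^{1/q}.
\]
The terms of order $s$ give $(1-\alpha)/p\ge(1-\alpha)^2+\alpha(1-\alpha)/q$, that is,
$q/p\ge1+(1-\alpha)(q-1)$. Use \eqref{F-2.2} for the other bound.

(4)\enspace
The projection onto the top eigenvector of $X_n$ tends to $Q$. Evaluating $\log X_n\le\log Y_n$ at this
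eigenvector, we obtain in the limit
\[
\log c\le\<\phi,(\log Y)\phi\>\le\frac\tau q\log\mu.
\]
After division by $s$, the left side stays bounded as $s\searrow0$ and the right side tends to $-\infty$.
\end{proof}

\subsection{$R_{\alpha,p}$ and $\tSG_{\alpha,p}$ vs.\ $\cA_{\alpha,q}$ near $A=B$}

Here we keep the first order idea of \cite[Theorems 4.8 and 4.32]{Hi}, but avoid computing the matrices that
define the near order.

\begin{theorem}\label{T-5.2}
Let $\cM=R_{\alpha,p}$, or let $\cM=\tSG_{\alpha,p}$ with $\alpha\ne1/2$. Then each of
$\cM\le_\near\cA_{\alpha,q}$ and $\cM\le_\chao\cA_{\alpha,q}$ fails for some pair in $\bM_2^{++}$.
\end{theorem}

\begin{proof}
Suppose that one of them holds on $\bM_2^{++}$. Let
$J:=\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]$. For real $h$ near $0$, let $X_h$ and $Y_h$ be
the values of $\cM$ and $\cA_{\alpha,q}$ at $(D^{1/p},(D+hJ)^{1/p})$, and let $Z_h:=X_h\#Y_h^{-1}$. One of the
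smooth functions $I-Z_h$ and $\log Y_h-\log X_h$ is positive semidefinite. It vanishes at $h=0$, and is
therefore $O(h^2)$. Since $X_h=Z_hY_hZ_h$, in either case $X_h-Y_h=O(h^2)$. By the chain rule,
\[
Y_h^p=\bigl((1-\alpha)D^{q/p}+\alpha(D+hJ)^{q/p}\bigr)^{p/q}=D+\alpha hJ+O(h^2),
\]
so $X_h^p$ has the same expansion.

For $0<y\ne1$ the standard derivative formula \cite[Theorem V.3.3]{Bh} reads
\[
(\diag(1,y)+hJ)^r=\diag(1,y^r)+h\,\frac{1-y^r}{1-y}\,J+O(h^2).
\]
For $R_{\alpha,p}$ we have $X_h^p=D^{(1-\alpha)/2}(D+hJ)^\alpha D^{(1-\alpha)/2}$. Comparing coefficients of
$hJ$ gives $\alpha=x^{(1-\alpha)/2}(1-x^\alpha)/(1-x)$, which is false for small $x$.

For $\tSG_{\alpha,p}$ we have $X_h^p=W^{1/2}D^{2(1-\alpha)}W^{1/2}$, where
\[
W=D^{-1/2}(D^2+hx^{1/2}J)^\alpha D^{-1/2}=D^{2\alpha-1}+h\,\frac{1-x^{2\alpha}}{1-x^2}\,J+O(h^2).
\]
Taking the square root divides the coefficient of $hJ$ by $1+x^{\alpha-1/2}$. Hence
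\[
\alpha=\frac{1-x^{2\alpha}}{1-x^2}\cdot\frac{1+x^{3/2-\alpha}}{1+x^{\alpha-1/2}}.
\]
As $x\searrow0$ the right side tends to $1$ if $\alpha>1/2$ and to $0$ if $\alpha<1/2$, a contradiction.
\end{proof}

Theorems \ref{T-5.1}(4) and \ref{T-5.2} show in particular that none of $R_{\alpha,p}$, $SG_{\alpha,p}$,
$\tSG_{\alpha,p}$ is dominated by $\cA_{\alpha,q}$ in the Loewner order. The table locates all fourteen
theorems of \cite[Sec.~4]{Hi}.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Ordering & Theorems of \cite{Hi} & Proved in \\ \hline
Loewner & 4.1, 4.5, 4.16 & Theorems \ref{T-4.1}, \ref{T-4.3}, \ref{T-4.4} \\ \hline
eigenvalue, for $G_{\alpha,p}$ & 4.20 & proof of Theorem \ref{T-4.4} \\ \hline
eigenvalue, weak majorization & 4.10, 4.27, 4.35 & Theorem \ref{T-5.1}(1) \\ \hline
trace & 4.12, 4.29, 4.37 & Theorem \ref{T-5.1}(2) \\ \hline
near, chaotic & 4.8, 4.23, 4.24, 4.32 & Theorems \ref{T-5.1}(3), (4) and \ref{T-5.2} \\ \hline
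\end{tabular}
\end{center}

\section{Concluding remarks}\label{Sec-6}

(1)\enspace
For the trace of $SG_{\alpha,p}$, the condition in \cite[Theorem 4.29]{Hi} is $\min\{1,p/2\}\le q$. Theorem
\ref{T-5.1}(2) replaces $1/2$ by $\max\{\alpha,1-\alpha\}$, which is stronger for every $\alpha\ne1/2$.

(2)\enspace
For the weaker orderings, \cite{Hi} also gives sufficient conditions, stated as propositions with short proofs.
We have not revisited them, and gaps between necessary and sufficient conditions remain for $R_{\alpha,p}$,
$SG_{\alpha,p}$ and $\tSG_{\alpha,p}$. The Lie--Trotter--Kato formula in the appendix of \cite{Hi} is neither
used nor reproved here.

\end{document}
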